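# A short proof of the Baouendi–Mir–Rothschild theorem on reflection ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baouendi, Mir and Rothschild proved that the reflection ideal of a not totally degenerate formal map from a generic manifold of finite type is determined by a finite jet. They also proved that it is convergent, or algebraic, when the manifolds are. We deduce all three statements from one finite system of incidence equations, using Nakayama's lemma and one application of Artin approximation. The proof also gives an explicit jet order.

## 1. Introduction

### Setting

Formal maps fix the origin, a bar conjugates the coefficients of a series, and Rk denotes the rank of a Jacobian matrix over the fraction field.

A formal generic manifold $M$ of codimension $d$ in $\mathbb C^N$, $N=n+d$, is given by an ideal $I(M)\subset\mathbb C[[Z,\zeta]]$ invariant under $h(Z,\zeta)\mapsto\bar h(\zeta,Z)$. After reordering coordinates, it has the form
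$$I(M)=(w-Q(z,\zeta))=(\tau-\bar Q(\chi,Z)),\qquad Z=(z,w),\ \zeta=(\chi,\tau)\in\mathbb C^n\times\mathbb C^d .$$
A smooth generic submanifold defines such an ideal through Taylor series. If the submanifold is real-analytic or real-algebraic, then $Q$ is convergent or algebraic, respectively.

The manifold $M$ is of *finite type* if the Lie algebra generated by its tangent fields of the forms $\sum a_i(Z,\zeta)\partial_{Z_i}$ and $\sum b_i(Z,\zeta)\partial_{\zeta_i}$ spans a space of dimension $2n+d$ at $0$. It is *holomorphically nondegenerate* if it has no nonzero tangent field $\sum a_i(Z)\partial_{Z_i}$.

Let $M'\subset\mathbb C^{N'}$ be a second such manifold, with primed notation, and write
$$\Theta(\chi',Z')=\bar Q'(\chi',Z')=\sum_\alpha q_\alpha(Z')\,\chi'^\alpha .$$
A formal map $H=(f,g)$, with values in $\mathbb C^{n'}\times\mathbb C^{d'}$, *sends $M$ into $M'$* if $h(H(Z),\bar H(\zeta))\in I(M)$ for all $h\in I(M')$. Its *reflection function* is
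$$R_H(\chi',Z)=\Theta(\chi',H(Z)),$$
and its *reflection ideal* is generated by the components of $\tau'-R_H(\chi',Z)$.

The map $H$ is *not totally degenerate* if its restriction $H(t,Q(t,0))$ to the Segre variety of $0$ has generic rank $n'$. This restriction equals $(\phi,Q'(\phi,0))$, where
$$\phi(t)=f(t,Q(t,0)),$$
so the condition is $\operatorname{Rk}\phi=n'$. We use two integers.

* Let $e$ be the least order of an $n'\times n'$ minor of the Jacobian matrix of $\phi$.
* Choose $r\ge1$ so that the components of $q_\alpha(a)-q_\alpha(b)$ with $|\alpha|\le r$ generate the same ideal of $\mathbb C[[a,b]]$ as those with arbitrary $\alpha$. This is possible because the ring is Noetherian, and $r$ does not depend on $M$ or $H$.

### Results

**Theorem A.** *Let $M$ be of finite type, and let $H$ be a not totally degenerate formal map sending $M$ into $M'$. Put $K=(d+1)(e+1)r$.*

1. *If a formal map $G$ sends $M$ into $M'$ and has the same $K$-jet as $H$, then $R_G=R_H$.*
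2. *If $M$ and $M'$ are real-analytic, then $R_H$ is convergent.*
3. *If $M$ and $M'$ are real-algebraic, then $R_H$ is algebraic.*

Apart from the value of $K$, these are Theorems 2.5, 2.6 and 12.1 of [BMR]. Dimensions and codimensions are arbitrary, and no nondegeneracy is required of $M'$.

**Corollary B.** *Assume the hypotheses of Theorem A.*

1. *If $M'$ is holomorphically nondegenerate and $\operatorname{Rk}H=N'$, then $H$ is determined by a finite jet among all formal maps sending $M$ into $M'$.*
2. *If $M,M'$ are real-analytic (real-algebraic), then $H$ agrees to any prescribed order with a convergent (algebraic) map sending $M$ into $M'$.*
3. *Under the hypotheses of both 1 and 2, $H$ is convergent (algebraic).*

*If $N=N'$ and $d=d'$, every finite map sending $M$ into $M'$ is not totally degenerate and has generic rank $N$.*

This contains Theorems 1.1–1.3, 3.1, 3.2 and 3.4 of [BMR].

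**Corollary C.** *Let $M,M'\subset\mathbb C^N$ be real-algebraic generic submanifolds of the same dimension through $0$, with $M$ connected and of finite type at some point. Let $H$ be a holomorphic germ at $0$ sending $M$ into $M'$, with Jacobian not identically zero. Then $R_H$ is algebraic, and $H$ agrees to any prescribed order with an algebraic map sending $M$ into $M'$.*

This is Theorem 1.5 of [BMR], together with Theorem 2.7 as announced in the introduction of that paper. The displayed statement of Theorem 2.7 has a weaker hypothesis, which is insufficient if read literally; see the appendix.

### Previous proofs

Convergence and finite determination go back to Chern–Moser [CM] for Levi-nondegenerate hypersurfaces. Baouendi–Ebenfelt–Rothschild [BER3] treated essentially finite targets. Mir [Mi] proved convergence of $R_H$ for invertible maps of finite type hypersurfaces. The general theorem is proved in [BMR, §§4–12], and Merker [Me2] gives another treatment of the convergence of $R_H$.

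Later, Juhlin [J] and Sunyé [S] obtained finite determination and convergence, respectively, for equidimensional maps with nonzero Jacobian and holomorphically nondegenerate target. Sunyé notes that his proof is simpler than that of [BMR] for invertible maps. It uses Juhlin's mapping identities, and covers degenerate targets only for hypersurfaces. Lamel–Mir [LM] obtained controlled jet orders under an additional nondegeneracy condition. Meylan–Mir–Zaitsev [MMZ] proved approximation for arbitrary maps into real-algebraic targets. These later results have different hypotheses and are not reproved here.

The proofs of Theorem A known to me differentiate the mapping equation, and then propagate information about derivatives of every order from each Segre set to the next.

### What is new

We follow one Segre chain back to the origin, perturbing each step by nilpotent variables. The chain ends at a nilpotent point, where $H$ equals its Taylor polynomial. Asking for a corresponding chain in the target gives a single finite system, (S) below, which involves only the $K$-jet of $H$. Nakayama's lemma shows that every solution of (S) determines $R_H$.

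This removes the prolonged ideals in jet spaces, the universal polynomials, the differentiated reflection identities and the induction on the order of derivatives. Artin's theorem is applied once in the proof of Theorem A, rather than for each Segre set and each jet order. The resulting $K$ depends on $H$ only through $e$. For invertible maps of Levi-nondegenerate hypersurfaces we have $d=r=1$ and $e=0$, which gives the Chern–Moser value $K=2$.

Several ingredients are borrowed. Segre chains are due to [BER1, BER2]. Applying Artin's theorem to incidence equations goes back to [Mi, Me2, BMR], and the use of both conjugate forms of the target equations is stressed in [Me2]. The two lemmas of §2 are known, and are proved here for completeness. The deductions in §4 largely follow [BMR].

Beyond textbook facts, we use only the following theorem.

**Artin approximation** [A1, A2]. *Let $F(x,u)$ be a finite vector of convergent (algebraic) power series. Suppose $F(x,\hat u(x))=0$ for a formal $\hat u$ with $\hat u(0)=0$. Then there is a convergent (algebraic) solution agreeing with $\hat u$ to any prescribed order.*

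The algebraic case is the standard consequence of [A2, Theorem 1.10] that is also used in [BMR]. Recall that algebraic series are convergent, and are stable under composition and differentiation.

## 2. Two classical lemmas

Part (b) of the first lemma is due, for convergent series, to Gabrielov [G]; see also [EH].

**Lemma 1.** *Let $\Phi:(\mathbb C^l,0)\to(\mathbb C^s,0)$ be a formal map whose Jacobian matrix has an $s\times s$ minor $\delta\neq0$. Let $F$ be a formal series in $s$ variables.*

*(a) We have $\operatorname{ord}(F\circ\Phi)\le(1+\operatorname{ord}\delta)\operatorname{ord}F$. In particular, $F\circ\Phi=0$ implies $F=0$.*

*(b) If $\Phi$ and $F\circ\Phi$ are convergent (algebraic), so is $F$.*

*Proof.* Say $\delta$ is the minor in $x_1,\dots,x_s$, and put $P=F\circ\Phi$. Cramer's rule gives combinations $X_1,\dots,X_s$ of $\partial_{x_1},\dots,\partial_{x_s}$, with coefficients in $\delta^{-1}\mathbb C[[x]]$, that are dual to $d\Phi_1,\dots,d\Phi_s$. Thus
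$$X^\alpha P=(\partial^\alpha F)\circ\Phi. \tag{1}$$

(a) Each $X_i$ lowers order by at most $1+\operatorname{ord}\delta$. If $F\ne0$, the right side of (1) has order $0$ for some $\alpha$ with $|\alpha|=\operatorname{ord}F$.

(b) Take a ball about $0$ on which $\Phi$ and $P$ are holomorphic. In it choose a closed linear disc $\mathbb D$, centred at $0$, on which $\delta$ has no zero except possibly $0$. The restriction of $X^\alpha P$ to $\mathbb D$ is meromorphic, with no pole away from $0$. By (1), it is also holomorphic at $0$, with value $\partial^\alpha F(0)$.

Near each point of $\partial\mathbb D$, the functions $\Phi_1,\dots,\Phi_s,x_{s+1},\dots,x_l$ are coordinates in which $X_i=\partial/\partial\Phi_i$. The maximum principle, Cauchy's estimates and compactness give a constant $C$ such that
$$|\partial^\alpha F(0)|\le\max_{\partial\mathbb D}|X^\alpha P|\le\alpha!\,C^{|\alpha|+1}\qquad\text{for all }\alpha.$$
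So $F$ converges.

In the algebraic case, take an algebraic local section $\iota$ of $\Phi$ through a point near $0$ where $\delta\ne0$. Then $F=P\circ\iota$ satisfies a nontrivial polynomial equation on an open set. By the identity theorem it satisfies the same equation near $0$. ∎

### Points and incidence

In the rest of the proof, a *ring* is a quotient $A$ of a formal power series ring over $\mathbb C$ by a proper monomial ideal. It is a complete Noetherian local ring, and conjugation of coefficients acts on it. A *point over $A$* is a tuple with entries in the maximal ideal $\mathfrak m_A$. Formal series can be evaluated at points.

Call two source points *incident*, written $a\perp b$, if $h(a,\bar b)=0$ for all $h\in I(M)$. This relation is symmetric, by the invariance of $I(M)$. The unique point incident to $a$ whose first $n$ coordinates are $z$ is
$$\sigma(a,z)=(z,Q(z,\bar a)).$$

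Let $x_1,x_2,\dots$ be blocks of $n$ variables, and put $x_0=0$. The *Segre chain* is
$$v_0=0,\qquad v_j=\sigma(v_{j-1},x_j).$$
By symmetry and uniqueness, it can be retraced:
$$\sigma(v_j,x_{j-1})=v_{j-1}. \tag{2}$$

The next lemma is from [BER2]. The proof is the usual orbit argument for vector fields; compare [Me1].

**Lemma 2.** *If $M$ is of finite type, then $\operatorname{Rk}v_{d+1}=N$.*

*Proof.* Modulo $I(M)$, the tangent fields in the definition of finite type are combinations of
$$L_i=\partial_{z_i}+Q_{z_i}(z,\zeta)\cdot\partial_w,\qquad \bar L_i=\partial_{\chi_i}+\bar Q_{\chi_i}(\chi,Z)\cdot\partial_\tau .$$
The ideal $I(M)$ vanishes on $\Gamma_j=(v_j,\bar v_{j-1})$. Let $V_j$ be the column space of the Jacobian matrix of $\Gamma_j$ over the fraction field. It contains the vectors $L_i\circ\Gamma_j$, which are the derivatives of $\Gamma_j$ in the block $x_j$.

The map $\Gamma^*=(v_j,\bar v_{j+1})$ has generic rank $\dim V_{j+1}$, and its derivatives in the block $x_{j+1}$ are the $\bar L_i\circ\Gamma^*$. By (2), substituting $x_{j+1}=x_{j-1}$ turns $\Gamma^*$ into $\Gamma_j$. After this substitution, the column space of the Jacobian matrix of $\Gamma^*$ therefore contains $V_j$ and all $\bar L_i\circ\Gamma_j$. Substitution cannot increase rank. Hence $\dim V_{j+1}\ge\dim V_j$, and equality forces $\bar L_i\circ\Gamma_j\in V_j$.

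The fields $X$ with $X\circ\Gamma_j\in V_j$ are closed under brackets. Indeed, the condition says that some vector field $\xi$ in $x_1,\dots,x_j$, with coefficients in the fraction field, satisfies $(Xh)\circ\Gamma_j=\xi(h\circ\Gamma_j)$ for all $h$. So if equality holds, finite type gives $\dim V_j\ge2n+d$.

Thus $\dim V_j$ increases strictly until it reaches $2n+d$. Since $x_1$ and $x_2$ are among the components of $\Gamma_2$, we have $\dim V_2\ge2n$, and so $\dim V_{d+2}\ge2n+d$. Finally, $\Gamma_{d+2}$ factors through $(x_{d+2},\bar v_{d+1})$, so $2n+d\le n+\operatorname{Rk}v_{d+1}$. ∎

## 3. Proof of Theorem A

Put $m=d+1$ and $k=(e+1)r$, so that $K=mk$.

Define incidence of target points using $I(M')$. Every map sending $M$ into $M'$ preserves incidence. For target points $a$ and $c=(c_1,c_2)$, split into blocks of sizes $n'$ and $d'$, we have
$$a\perp c\iff \bar c_2=\Theta(\bar c_1,a). \tag{3}$$
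Write $a\sim b$ if $\Theta(\chi',a)=\Theta(\chi',b)$ as series in $\chi'$. Geometrically, $a$ and $b$ have the same Segre variety. By (3) and the symmetry of $\perp$,
$$\text{an incidence is preserved when either point is replaced by an equivalent one.} \tag{4}$$

### One step

**Lemma 3.** *Let $p$ be a source point and $y$ a target point over $A$, and let $z\in\mathfrak m_A^{\oplus n}$. Let $t$ be a block of $n$ new variables, and put*
$$B=A[t]/(t)^{k+1},\qquad p^*=\sigma(p,z+t).$$
*If $y\perp H(p^*)$ over $B$, then $y\sim H(p)$.*

*Proof.* Put
$$D(\chi')=\Theta(\chi',y)-\Theta(\chi',H(p))\in A[[\chi']]^{d'},$$
and let $J\subset A$ be the ideal generated by the coefficients of its components. We must show that $J=0$. By the choice of $r$, the coefficients of degree at most $r$ generate $J$.

Both $y$ and $H(p)$ are incident to $H(p^*)$. So (3) gives $D(\psi)=0$ over $B$, where $\psi=\overline{f(p^*)}$. Modulo $\mathfrak m_AB$ we have $p^*\equiv(t,Q(t,0))$, and hence $\psi\equiv\bar\phi(t)$.

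Choose a minimal set of generators $u_1,\dots,u_s$ of $J$, and write $D=\sum u_iF_i$ with $F_i\in A[[\chi']]^{d'}$. Then
$$\sum_i u_iF_i(\psi)=0 .$$
By minimality, every $A$-linear relation among the $u_i$ has its coefficients in $\mathfrak m_A$. Comparing coefficients of the monomials in $t$ therefore gives $F_i(\psi)\equiv0$ modulo $\mathfrak m_AB$. If $F_i^0\in\mathbb C[[\chi']]^{d'}$ denotes $F_i$ modulo $\mathfrak m_A$, this says that
$$\operatorname{ord}(F_i^0\circ\bar\phi)>k=(e+1)r.$$
By Lemma 1(a), $\operatorname{ord}F_i^0>r$. So the coefficients of $D$ of degree at most $r$ lie in $\mathfrak m_AJ$. Hence $J=\mathfrak m_AJ$, and Nakayama's lemma gives $J=0$. ∎

### The finite system

Let $x=(x_1,\dots,x_m)$. Start with $A_m=\mathbb C[[x]]$ and $p_m=v_m(x)$. For $j=m,\dots,1$, take a new block $t_j$ of $n$ variables and put
$$A_{j-1}=A_j[t_j]/(t_j)^{k+1},\qquad p_{j-1}=\sigma(p_j,\,x_{j-1}+t_j).$$
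Thus $A_m\subset\dots\subset A_0$. Each $A_j$ is free over $\mathbb C[[x]]$, with a finite basis of monomials in $t=(t_1,\dots,t_m)$.

By (2), setting $t=0$ turns $p_j$ into $v_j$. Since $v_0=0$, the entries of $p_0$ lie in the ideal $(t)$ of $A_0$. Moreover $(t)^{K+1}=0$, because a monomial of degree $mk+1$ has degree greater than $k$ in some block. Consequently
$$H(p_0)=T(p_0),$$
where $T$ is the Taylor polynomial of $H$ of degree $K$.

Consider the following system for target points $Y_j$ over $A_j$, $0\le j\le m$:
$$Y_0=T(p_0),\qquad Y_0\perp Y_1,\quad Y_1\perp Y_2,\quad\dots,\quad Y_{m-1}\perp Y_m. \tag{S}$$
Here $Y_{j-1}\perp Y_j$ is read over $A_{j-1}$. One solution is $Y_j=H(p_j)$.

**Proposition 4.** *Every solution of* (S) *satisfies $\Theta(\chi',Y_m(x))=R_H(\chi',v_m(x))$.*

*Proof.* We show by induction that $Y_j\sim H(p_j)$. For $j=0$ the two points are equal. If $Y_{j-1}\sim H(p_{j-1})$, then (S) and (4) give $Y_j\perp H(p_{j-1})$. Lemma 3 then gives $Y_j\sim H(p_j)$. The case $j=m$ is the assertion. ∎

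### Conclusion

By Lemma 2, Lemma 1 applies to the map $(\chi',x)\mapsto(\chi',v_m(x))$.

*Part 1.* The map $G$ also has Taylor polynomial $T$, so $Y_j=G(p_j)$ solves (S). Proposition 4 gives $R_G(\chi',v_m)=R_H(\chi',v_m)$. By Lemma 1(a), $R_G=R_H$.

*Parts 2 and 3.* We check that Artin's theorem applies to (S). Take as unknowns $U_j=Y_j$ for even $j$ and $U_j=\bar Y_j$ for odd $j$. With $\rho'(Z',\zeta')=\tau'-\Theta(\chi',Z')$, the system becomes
$$U_0=T(p_0),\qquad \rho'(U_i,U_j)=0\quad(i\text{ even},\ |i-j|=1),$$
and no conjugate of an unknown occurs.

Expand in the monomial basis of $A_j$:
$$U_j=\sum_\beta\,(c_{j\beta}+u_{j\beta})\,t^\beta .$$
Choose the constants $c_{j\beta}$ so that the known solution $Y_j=H(p_j)$ corresponds to series $\hat u_{j\beta}(x)$ vanishing at $0$. Then $c_{j0}=0$, so $U_j$ is a polynomial in $(u,t)$ vanishing at the origin.

Each $\rho'(U_i,U_j)$ is therefore a convergent (algebraic) series in $(u,t)$. Likewise $T(p_0)$ is represented by a convergent (algebraic) series in $(x,t)$, since it is built from $T$, $Q$ and $\bar Q$ by composition. Taking coefficients of the finitely many basis monomials turns (S) into a finite convergent (algebraic) system $F(x,u)=0$, with formal solution $\hat u$.

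Artin's theorem gives a convergent (algebraic) solution with $u(0)=0$. So (S) has a solution with $Y_m(x)$ convergent (algebraic). By Proposition 4, $R_H(\chi',v_m(x))=\Theta(\chi',Y_m(x))$ is convergent (algebraic). By Lemma 1(b), so is $R_H$. ∎

## 4. Proofs of the corollaries

**Corollary B, part 1.** A field $\sum a_i(Z')\partial_{Z'_i}$ that annihilates every $q_\alpha$ is tangent to $M'$, and so is zero. By linear algebra over the fraction field, some $N'$ components of the $q_\alpha$ form a map $q$ with Jacobian determinant $\Delta\ne0$. By Lemma 1(a), $\Delta\circ H\neq0$.

Write $q(a)-q(b)=C(a,b)(a-b)$ for a matrix $C$ of formal series, so that $\det C(a,a)=\Delta(a)$. Suppose $G$ sends $M$ into $M'$ and agrees with $H$ up to order $\max(K,\operatorname{ord}(\Delta\circ H))$. Then $\det C(G,H)\ne0$. Theorem A gives
$$C(G,H)(G-H)=q(G)-q(H)=0,$$
so $G=H$.

**Part 2.** By Theorem A, the series $q_\alpha\circ H$ are convergent (algebraic). Apply Artin's theorem to the equations
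$$q_\alpha(G(Z))=q_\alpha(H(Z)),\qquad|\alpha|\le r .$$
We obtain a convergent (algebraic) solution $G$ agreeing with $H$ to the prescribed order. By the choice of $r$, we have $R_G=R_H$. Thus $G(a)\sim H(a)$ for every point $a$, and by (4) the map $G$ preserves incidence.

Apply this to $a=Z$ and $b=\sigma(Z,\chi)$ over $\mathbb C[[Z,\chi]]$. Since $\bar b=(\chi,\bar Q(\chi,Z))$, the relation $G(a)\perp G(b)$ says exactly that $G$ sends $M$ into $M'$. (That $R_G=R_H$ has this consequence is Merker's observation.)

**Part 3.** By part 1, a sufficiently close approximation from part 2 equals $H$.

**Finite maps.** Let $\Phi(x)$ be a finite formal map in $l$ variables, meaning that $\mathbb C[[x]]/(\Phi)$ is finite-dimensional. Then $\mathbb C[[x]]$ is a finite module over the subring of series in $\Phi$. In characteristic zero, a vector field annihilating $\Phi$ must therefore vanish, so $\operatorname{Rk}\Phi=l$.

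If $H$ is finite, then so is $H\circ v_1$, because $\mathbb C[[x_1]]/(H\circ v_1)$ is a quotient of $\mathbb C[[Z]]/(H)$. Hence $\operatorname{Rk}H=N$ and $\operatorname{Rk}(H\circ v_1)=n=n'$. ∎

**Corollary C.** The points of $M$ that are not of finite type are locally the common zeros of real-analytic determinants of brackets. Since $M$ is connected and has a point of finite type, they form a closed nowhere dense set. Since $M$ is generic, the zeros of the Jacobian of $H$ are also nowhere dense in $M$ near $0$. Choose $p\in M$ close to $0$ and outside both sets.

At $p$ the map $H$ is a local biholomorphism, so it is not totally degenerate. After translating $p$ and $H(p)$ to the origin, its reflection function is
$$R_H\big(\chi'+\overline{f(p)},\,Z+p\big)-\overline{g(p)} .$$
This is algebraic by Theorem A. For $p$ small, the point $(\overline{f(p)},p)$ lies in a polydisc about $0$ on which $R_H$ is holomorphic. By the identity theorem, $R_H$ is algebraic at $0$. The proof of Corollary B, part 2, now applies unchanged. ∎

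## Appendix. The hypothesis of Theorem 2.7 in [BMR]

Nothing above depends on this appendix. The displayed statement of [BMR, Theorem 2.7] replaces "finite type at some point" by "no nonconstant holomorphic germ at $0$ is real on $M$". The proof there uses this condition only to obtain a nearby point of finite type. The following example shows that the condition, imposed at $0$ alone, does not suffice.

Choose $a_1,\dots,a_{16}\in\mathbb R^3$ with coordinates algebraically independent over $\mathbb Q$. Nagata [N] proved that, for $\nu\ge1$, no nonzero ternary form of degree $4\nu$ has multiplicity at least $\nu$ at all the points $[a_i]\in\mathbb P^2$. In degree $4\nu+1$ there is such a form $F_\nu$, with real coefficients, for every $\nu\ge0$, because
$$\binom{4\nu+3}2-16\binom{\nu+1}2=2\nu+3>0.$$

**A group.** Write $w=(\xi,\eta,\omega)\in\mathbb C^{16}\times\mathbb C^{16}\times\mathbb C$. Let $\mathcal G$ be the connected algebraic group, defined over $\mathbb R$, of maps
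$$\xi_i\mapsto\lambda_i\xi_i,\qquad\eta_i\mapsto\mu\lambda_i(\eta_i+c_i\xi_i),\qquad\omega\mapsto\mu\Lambda\omega,$$
where $\Lambda=\prod\lambda_i$, $\mu^4\Lambda^3=1$ and $\sum c_ia_i=0$. Put $\Pi=\prod\xi_i$ and $\ell=\sum a_i\eta_i/\xi_i$.

For a nonzero form $F$, the degree of $F(\ell)$ in $\eta_i/\xi_i$ is $\deg F-\operatorname{mult}_{[a_i]}F$. So $\Pi^bF(\ell)$ is a polynomial exactly when all these multiplicities are at least $\deg F-b$. In particular, $P_\nu=\Pi^{3\nu+1}F_\nu(\ell)$ is a homogeneous polynomial of degree $16(3\nu+1)$, and it transforms like $\omega$.

An invariant polynomial in $(\xi,\eta)$ is a polynomial in $\xi$ and $\ell$, by invariance under the $c_i$. By invariance under the torus, it is a sum of terms $\Pi^{3\nu}F(\ell)$ with $\deg F=4\nu$. These have distinct degrees in $\eta$, so each is a polynomial. By Nagata's theorem, the invariant is constant. If $E(\xi,\eta)\omega^j$ is invariant with $j\geq1$, then so is $EP_0^j$, which forces $E=0$. Thus $\mathcal G$ has no nonconstant invariant polynomial.

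**The manifold.** Let $\theta:(\mathbb C^n,0)\to(\mathcal G,1)$ be an algebraic chart with real coefficients, and put
$$M=M'=\{(z,\ \theta(i|z_1|^2,\dots,i|z_n|^2)\,s):\ z\text{ near }0,\ s\in\mathbb R^{33}\}.$$
This manifold is generic and real-algebraic. Its complexification is $\tau=\gamma(u)w$, where $u=(z_1\chi_1,\dots,z_n\chi_n)$ and $\gamma(u)=\theta(-iu)\theta(iu)^{-1}$.

If a holomorphic germ $h$ at $0$ is real on $M$, then $h(z,w)=\bar h(\chi,\gamma(u)w)$. Setting $\chi=0$ shows that $h$ depends only on $w$ and has real coefficients. The $\gamma(u)$ fill a neighbourhood of $1$ in $\mathcal G$, so the homogeneous parts of $h$ are invariant. Hence $h$ is constant.

**The map.** For rapidly decreasing $\varepsilon_\nu>0$, the series $P=\sum\varepsilon_\nu P_\nu$ is entire and not a polynomial, so it is transcendental. The biholomorphism $H=(z,\xi,\eta,\omega+P)$ commutes with $\mathcal G$ and has real coefficients, so it preserves $M$. But $R_H(0,Z)=(\xi,\eta,\omega+P)$ is not algebraic. By the algebraic implicit function theorem, the reflection ideal has no algebraic set of generators.

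## References

[A1] M. Artin, On the solutions of analytic equations, *Invent. Math.* 5 (1968), 277–291.

[A2] M. Artin, Algebraic approximation of structures over complete local rings, *Publ. Math. IHÉS* 36 (1969), 23–58.

[BER1] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, Algebraicity of holomorphic mappings between real algebraic sets in $\mathbb C^n$, *Acta Math.* 177 (1996), 225–273.

[BER2] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, Rational dependence of smooth and analytic CR mappings on their jets, *Math. Ann.* 315 (1999), 205–249.

[BER3] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, Convergence and finite determination of formal CR mappings, *J. Amer. Math. Soc.* 13 (2000), 697–723.

[BMR] M. S. Baouendi, N. Mir, L. P. Rothschild, Reflection ideals and mappings between generic submanifolds in complex space, *J. Geom. Anal.* 12 (2002), 543–580. Numbering and wording refer to arXiv:math/0012243.

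[CM] S. S. Chern, J. K. Moser, Real hypersurfaces in complex manifolds, *Acta Math.* 133 (1974), 219–271.

[EH] P. Eakin, G. Harris, When $\Phi(f)$ convergent implies $f$ is convergent, *Math. Ann.* 229 (1977), 201–210.

[G] A. M. Gabrielov, Formal relations between analytic functions, *Izv. Akad. Nauk SSSR Ser. Mat.* 37 (1973).

[J] R. Juhlin, Determination of formal CR mappings by a finite jet, *Adv. Math.* 222 (2009), 1611–1648.

[LM] B. Lamel, N. Mir, Finite jet determination of CR mappings, *Adv. Math.* 216 (2007), 153–177.

[Me1] J. Merker, Vector field construction of Segre sets, arXiv:math/9901010.

[Me2] J. Merker, Étude de la régularité analytique de l'application de réflexion CR formelle, *Ann. Fac. Sci. Toulouse* (6) 14 (2005), 215–330; arXiv:math/0005290.

[Mi] N. Mir, Formal biholomorphic maps of real analytic hypersurfaces, *Math. Res. Lett.* 7 (2000), 343–359.

[MMZ] F. Meylan, N. Mir, D. Zaitsev, Approximation and convergence of formal CR-mappings, *Int. Math. Res. Not.* (2003), 211–242.

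[N] M. Nagata, On the 14-th problem of Hilbert, *Amer. J. Math.* 81 (1959), 766–772.

[S] J.-C. Sunyé, On formal maps between generic submanifolds in complex space, *J. Geom. Anal.* 19 (2009); arXiv:0906.1955.
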